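\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Quadratic twists of rank 3 and 4]%
      {Quadratic twists of rank at least 3 and 4 \\ for elliptic curves without rational 2-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The elliptic curves over~$\Q$ that are known to have infinitely many quadratic twists
  of rank at least~$4$ all have a rational point of order~$2$. We show that this
  restriction is not necessary. We construct two explicit infinite families of curves,
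  with an isogeny of degree $5$ and~$7$, respectively, such that every member has infinitely
  many quadratic twists of rank at least~$4$. No member of the second family has a rational
  isogeny of any other prime degree.

  We also show that every elliptic curve over~$\Q$ with square discriminant has infinitely
  many quadratic twists of rank at least~$3$. This applies to infinitely many curves that
  have no rational isogeny of prime degree at all. The results are unconditional.
\end{abstract}

\maketitle


\section{Introduction}

We study the following question about an elliptic curve $E \colon y^2 = f(x)$ over~$\Q$.
For which~$r$ are there infinitely many squarefree integers~$d$ such that the
\emph{quadratic twist} $E^d \colon d y^2 = f(x)$ has rank at least~$r$?
By work of Mestre~\cite{Mes92}, one can take $r = 2$ when $j(E) \neq 0, 1728$.
Special families with $r = 3$ were found by Stewart and Top~\cite{ST95},
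by Mestre~\cite{Mes98} and by Rubin and Silverberg~\cite{RS01}. Mestre stated
in~\cite{Mes98} that $r = 4$ is possible when the torsion subgroup is
$\Z/2\Z \times \Z/8\Z$, and Rubin and Silverberg~\cite{RS07} proved it for
one-parameter families of curves in Legendre form. The Parity Conjecture
sometimes allows one to add~$1$ to these bounds. See~\cite{CLR26,Nac26} for recent
accounts of the problem.

The constructions that go beyond $r = 2$ depend on rational subgroups of small order.
As far as we know, in every published unconditional example with $r = 3$ the curve has a
rational isogeny of degree $2$ or~$3$, and in every one with $r = 4$ it has, up to isogeny,
full rational $2$-torsion. This leaves open whether $r = 3$ can occur for a curve without
any isogeny, and whether $r = 4$ can occur for a curve without rational $2$-torsion.
We show that the answer is yes in both cases.

For the first question, we prove that $r = 3$ is possible for \emph{every} elliptic curve
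over~$\Q$ whose discriminant is a square; see Theorem~\ref{T:rank3}. The case of main
interest to us is that the $2$-division field is a cyclic cubic field. Infinitely many
of these curves have no rational isogeny of prime degree.

For the second question, we prove that $r = 4$ is possible for the curves
\[ y^2 = x (x + 2h + 25)^2 - \bigl((h+10) x + h\bigr)^2
   \qquad\text{with}\quad h = \frac{240 b^2}{b^4 - 18 b^2 + 1}
\]
and
\[ y^2 = x (x - 8h - 49)^2 - h \bigl((h+8) x - h\bigr)^2
   \qquad\text{with}\quad h = \frac{-384 b^2}{b^4 + 62 b^2 + 1} \,,
\]
where $b \ge 2$ is any integer; see Theorem~\ref{T:rank4}. The only rational isogeny of
prime degree on a curve of the second family has degree~$7$, so the results quoted
above give only $r = 2$ for it. Whether $r = 3$ is possible for all elliptic curves
over~$\Q$ remains open.

As in~\cite{RS07}, our twists are parameterized by the rational points on a curve of
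genus~$1$. Section~\ref{S:tools} collects the standard facts that we need for this, and
Section~\ref{S:square} applies them to curves with square discriminant.
In Section~\ref{S:genus2} we construct twists of a bielliptic curve of genus~$2$ with
two independent points on each of its two elliptic quotients.
We make the two quotients isogenous in Section~\ref{S:isog}, and we
find the necessary rational points on the parameter curve in Section~\ref{S:rank4}.


\section{Twists over function fields of genus 1} \label{S:tools}

All curves are smooth, projective and geometrically irreducible, even when we give
affine equations for them. Let $E \colon y^2 = f(x)$ be an elliptic curve over~$\Q$,
where $f$ has degree $3$ or~$4$ and the origin is a rational ramification point of~$x$.
Let $B$ be a curve over~$\Q$ and $D \in \Q(B)^\times$. For a point $P = (x_P, y_P)$
on $E^D \colon D y^2 = f(x)$ over~$\Q(B)$ with $y_P \neq 0$, we write
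\[ \omega(P) = \frac{dx_P}{y_P} \,; \]
this is a rational differential on~$B$. The use of these differentials to prove
independence is taken from~\cite{ST95}.

\begin{lemma} \label{L:crit}
  Assume that $B$ has genus~$1$ and that $B(\Q)$ is infinite. Let $r \ge 2$, and let
  $P_1, \ldots, P_r \in E^D(\Q(B))$ be such that $\omega(P_1), \ldots, \omega(P_r)$
  are linearly independent over~$\Qbar$. Then $\rank E^d(\Q) \ge r$ for infinitely
  many squarefree integers~$d$.
\end{lemma}

\begin{proof}
  Let $H$ be the curve over~$\Qbar$ with function field $\Qbar(B)(\sqrt{D})$.
  Sending $P$ to $(x_P, y_P \sqrt{D})$ is a homomorphism from $E^D(\Q(B))$ to the
  group of morphisms $H \to E$. The pull-back of the invariant differential $dx/y$
  under this morphism is $\omega(P)/\sqrt{D}$. It is regular on~$H$ and depends
  additively on~$P$. So $P_1, \ldots, P_r$ are independent, and the genus of~$H$
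  is at least $r \ge 2$. In particular, $D$ is not a square in~$\Qbar(B)$, and so $E^D$
  is not isomorphic over~$\Qbar(B)$ to a constant curve.

  For such a curve, Silverman's theorem~\cite[Theorem~C]{Sil83} says that the
  specialization map $E^D(\Q(B)) \to E^{D(Q)}(\Q)$ is injective for all but finitely
  many $Q \in B(\Q)$. For fixed~$d$, the points~$Q$ with $D(Q) \in d \, \Q^{\times 2}$ lift to
  rational points on the double cover $d z^2 = D$ of~$B$. This is a model of~$H$,
  so there are only finitely many of them by Faltings' theorem~\cite{Fal83}.
  Hence the values~$D(Q)$ represent infinitely many square classes.
\end{proof}

The parameter curves that we use all map to a curve given by an even quartic.
This gives an easy way of showing that they have infinitely many rational points.

\begin{lemma} \label{L:inf}
  Let $F \colon v^2 = a_4 u^4 + a_2 u^2 + a_0$ with $a_4 a_0 (a_2^2 - 4 a_4 a_0) \neq 0$,
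  and let $B \to F$ be a nonconstant morphism of curves of genus~$1$ over~$\Q$.
  Assume that the image of~$B(\Q)$ contains two points $(u_0, \pm v_0)$ with
  $u_0 v_0 \neq 0$. If there is a prime~$p$ such that $a_4$, $a_2$ and~$a_0$ are
  $p$-integral, but
  \[ \xi = \frac{a_4 u_0^4 - a_0}{2 u_0 v_0} \]
  is not, then $B(\Q)$ is infinite.
\end{lemma}

\begin{proof}
  The map $(u, v) \mapsto (a_4 u^2, a_4 u v)$ sends~$F$ to the elliptic curve
  \[ F_0 \colon Y^2 = X^3 + a_2 X^2 + a_4 a_0 X \,. \]
  Let $\pm R$ be the images of $(u_0, \pm v_0)$. The duplication formula gives
  \[ X(2R) = \Bigl(\frac{X(R)^2 - a_4 a_0}{2 Y(R)}\Bigr)^2 = \xi^2 \,. \]
  We can make the equation of~$F_0$ integral by scaling with an integer prime to~$p$.
  The point~$2R$ stays non-integral, so it has infinite order by the Nagell--Lutz theorem.
  Therefore the difference of two rational points on~$B$ above $(u_0, v_0)$ and $(u_0, -v_0)$
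  has infinite order in the Jacobian of~$B$, which is isomorphic to~$B$ over~$\Q$.
\end{proof}


\section{Application to curves with square discriminant} \label{S:square}

There are two familiar ways of producing a second point on a twist from a given one.
We can intersect the curve with the horizontal line through the point, or we can
apply a fractional linear transformation that permutes the roots of~$f$, as is done
in~\cite{RS01}. Each of them requires a square root. When the discriminant is a square,
the curve obtained by adjoining both square roots turns out to have infinitely many
rational points, provided that we choose the permutation suitably.

\begin{theorem} \label{T:rank3}
  Let $E$ be an elliptic curve over~$\Q$ whose discriminant is a square.
  Then $\rank E^d(\Q) \ge 3$ for infinitely many squarefree integers~$d$.
\end{theorem}

\begin{proof}
  We are free to replace $E$ by a quadratic twist. Write $E \colon y^2 = f(x)$ with $f$ cubic,
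  and let $\sigma$ be a fractional linear transformation that permutes the roots
  of~$f$ cyclically. The Galois group of~$f$ is contained in~$A_3$, so $\sigma$ is
  defined over~$\Q$. It does not fix~$\infty$, since an affine map over~$\Q$ cannot
  have order~$3$. After an affine change of variable, we can assume that
  $\sigma(\infty) = 0$ and $\sigma(0) = -1$, so that $\sigma(x) = -1/(x+1)$.
  Let $m \in \Q$ be the sum of the roots of~$f$. Each root satisfies
  $x + \sigma(x) + \sigma^2(x) = m$. So up to a constant factor, which we ignore,
  $f$ is Shanks' polynomial~\cite{Sha74}
  \[ f_m(x) = x^3 - m x^2 - (m+3) x - 1 \,. \]
  It satisfies
  \begin{equation} \label{E:shanks}
    f_m\Bigl(\frac{-1}{x+1}\Bigr) = -\frac{f_m(x)}{(x+1)^3} \qquad\text{and}\qquad
    f_m(-1-x) = -f_{-3-m}(x) \,.
  \end{equation}
  Write $m = k/n$ in lowest terms. At least one of $k$ and $k + 3n$ is odd.
  By the second identity in~\eqref{E:shanks}, we can replace $m$ by $-3-m$,
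  so we can assume that $k$ is odd.

  Set $x_1 = -1 - u^2$. The quadratic polynomial
  \[ \frac{f_m(X) - f_m(x_1)}{X - x_1} = X^2 + (x_1 - m) X + x_1^2 - m x_1 - m - 3 \]
  splits over the function field of
  \[ B \colon v^2 = -3 u^4 - 2 (m+3) u^2 + m^2 + 2m + 9 \,, \]
  since the right hand side is its discriminant. One of its roots is
  $x_2 = (m + 1 + u^2 + v)/2$. Both $m^2 + 2m + 9$ and
  $(m+3)^2 + 3(m^2 + 2m + 9)$ are positive, so $B$ has genus~$1$.

  Let $D = f_m(x_1)$. By the choice of~$x_2$ and the first identity in~\eqref{E:shanks},
  we have the points
  \[ P_1 = (x_1, 1)\,, \qquad P_2 = (x_2, 1)\,, \qquad P_3 = (u^{-2}, u^{-3}) \]
  in~$E^D(\Q(B))$. Their differentials are
  \[ \omega(P_1) = -d(u^2)\,, \qquad \omega(P_2) = \tfrac{1}{2} d(u^2 + v)\,, \qquad
     \omega(P_3) = -2\,du \,.
  \]
  They are linearly independent, because the functions $1$, $u$, $u^2$, $v$ on~$B$ are.

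  It remains to show that $B(\Q)$ is infinite. Scaling $v$ by~$n$, we obtain the
  integral equation
  \[ v^2 = -3 n^2 u^4 - 2 n (k + 3n) u^2 + k^2 + 2 k n + 9 n^2 \]
  for~$B$, which has the solutions $(u, v) = (1, \pm k)$. In the notation of
  Lemma~\ref{L:inf},
  \[ \xi = -\frac{k^2 + 2 k n + 12 n^2}{2k} \,. \]
  Since $k$ is odd, this is not $2$-integral. So $B(\Q)$ is infinite, and
  the claim follows from Lemma~\ref{L:crit}.
\end{proof}

\begin{corollary}
  There are elliptic curves over~$\Q$ with infinitely many different $j$-invariants
  that have no rational isogeny of prime degree and have infinitely many quadratic
  twists of rank at least~$3$.
\end{corollary}

\begin{proof}
  The curve $y^2 = f_m(x)$ has discriminant $16 (m^2 + 3m + 9)^2$ and $j$-invariant
  $j(m) = 256 (m^2 + 3m + 9)$. By Mazur's theorem~\cite{Maz78}, we only have to
  exclude isogenies of prime degree $\ell \le 163$. The map $X_0(\ell) \to X(1)$
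  has degree $\ell + 1 > 2$, so $m \mapsto j(m)$ does not factor through it.
  This means that $\Phi_\ell(j(m), Y)$ has no root in the rational function field~$\Q(m)$,
  where $\Phi_\ell$ is the modular polynomial. By Hilbert's irreducibility theorem,
  there are infinitely many $m \in \Q$ for which none of these finitely many
  polynomials has a rational root.
\end{proof}


\section{Twists of bielliptic genus 2 curves} \label{S:genus2}

Let $\alpha, \beta, \gamma \in \Q^\times$ be such that
\begin{equation} \label{E:G}
  G(x) = x (x + \alpha)^2 - \gamma (x + \beta)^2
\end{equation}
is squarefree; note that $G(0) \neq 0$. Then $y^2 = G(w^2)$ is a curve of genus~$2$
with the two elliptic quotients
\[ E \colon y^2 = G(x) \qquad\text{and}\qquad E' \colon y^2 = x \, G(x) \,. \]
We take $(0,0)$ as the origin on~$E'$. This is the classical gluing of two elliptic curves
along their $2$-torsion; see for example~\cite{HLP00}. We have
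\begin{equation} \label{E:key}
  G(w^2) = (t^2 - \gamma) (w^2 + \beta)^2 \,, \qquad\text{where}\quad
  t = \frac{w (w^2 + \alpha)}{w^2 + \beta} \,.
\end{equation}
So the three values of~$w$ that belong to a given~$t$ give points on the same
twist. They are the roots of
\[ c(W) = W^3 - t W^2 + \alpha W - \beta t \,. \]
We now regard $t$ as a variable. The discriminant of~$c$ is
\begin{equation} \label{E:Delta}
  \Delta(t) = -4 \beta t^4 + (\alpha^2 + 18 \alpha \beta - 27 \beta^2) t^2 - 4 \alpha^3 \,.
\end{equation}
We assume that $\alpha \neq \beta, 9\beta$. Then $\Delta$ has four distinct roots, since
\[ (\alpha^2 + 18 \alpha \beta - 27 \beta^2)^2 - 64 \alpha^3 \beta
     = (\alpha - \beta) (\alpha - 9 \beta)^3 \,.
\]

The polynomial~$c$ is irreducible over~$\Qbar(t)$, because it is linear in~$t$ with
coprime coefficients. Its discriminant is not a square, so its Galois group
over~$\Qbar(t)$ is~$S_3$. The splitting field $\Q(w_1, w_2, w_3)$ of~$c$ over~$\Q(t)$,
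where the~$w_i$ are the roots, is therefore the function field of a curve
$B = B_{\alpha,\beta}$ over~$\Q$. The covering of the $t$-line by~$B$ has ramification
index~$2$ above the four roots of~$\Delta$ and is unramified elsewhere.
(For $t = \infty$, note that $t$ has three distinct poles as a function of~$w$.)
By the Riemann--Hurwitz formula, $B$ has genus~$1$.

\begin{proposition} \label{P:rank4}
  Assume that $E$ and~$E'$ are isogenous over~$\Q$ and that $B_{\alpha,\beta}(\Q)$
  is infinite. Then $\rank E^d(\Q) \ge 4$ for infinitely many squarefree integers~$d$.
\end{proposition}

\begin{proof}
  Let $D = t^2 - \gamma$. By~\eqref{E:key}, we have points
  \[ P_i = (w_i^2, \, w_i^2 + \beta) \in E^D(\Q(B)) \qquad\text{and}\qquad
     P'_i = \bigl(w_i^2, \, w_i (w_i^2 + \beta)\bigr) \in (E')^D(\Q(B)) \,.
  \]
  Differentiating $c(w_i) = 0$ gives $c'(w_i)\,dw_i = (w_i^2 + \beta)\,dt$,
  where $c'$ is the derivative with respect to~$W$. Hence
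  \[ \omega(P_i) = 2 g_i \, dt \quad\text{and}\quad \omega(P'_i) = 2 \tilde{g}_i \, dt \,,
     \qquad\text{where}\quad g_i = \frac{w_i}{c'(w_i)} \quad\text{and}\quad
     \tilde{g}_i = \frac{1}{c'(w_i)} \,.
  \]

  We claim that $g_1, g_2, \tilde{g}_1, \tilde{g}_2$ are linearly independent over~$\Qbar$.
  The functions $g_1, g_2, g_3$ are nonzero, are permuted by~$S_3$ and have sum zero.
  So their span is a nonzero quotient of the irreducible $2$-dimensional representation
  of~$S_3$, and $g_1, g_2$ must be a basis of it. The same argument shows that
  $\tilde{g}_1$ and~$\tilde{g}_2$ are independent. The substitution $t \mapsto -t$
  changes $c(W)$ into~$-c(-W)$. Since the Galois group is the full symmetric group, it
  extends to an automorphism of~$B$ that sends each~$w_i$ to~$-w_i$. This automorphism
  fixes the~$\tilde{g}_i$ and changes the sign of the~$g_i$, which proves the claim.

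  An isogeny $\phi \colon E' \to E$ over~$\Q$ commutes with negation, so it induces an
  isogeny $(E')^D \to E^D$ over~$\Q(B)$. It pulls back $dx/y$ to a nonzero constant
  multiple of~$dx/y$, so $\omega(\phi(P'_i))$ is a nonzero constant multiple
  of~$\omega(P'_i)$. We can now apply Lemma~\ref{L:crit} to
  $P_1$, $P_2$, $\phi(P'_1)$ and~$\phi(P'_2)$.
\end{proof}

We will check the second assumption with the following criterion.

\begin{lemma} \label{L:triple}
  Let $z_1, z_2, z_3$ be distinct rational numbers with sum $\tau \neq 0$ such that
  \begin{equation} \label{E:triple}
    z_1 z_2 + z_1 z_3 + z_2 z_3 = \alpha \qquad\text{and}\qquad z_1 z_2 z_3 = \beta \tau \,,
  \end{equation}
  and set $\delta = (z_1 - z_2)(z_1 - z_3)(z_2 - z_3)$. Assume that there is an odd
  prime~$p$ such that $\alpha$, $\beta$ and the~$z_i$ are $p$-integral,
  \[ \tau \delta \equiv 0 \bmod p \qquad\text{and}\qquad
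     \alpha^3 - \beta \tau^4 \not\equiv 0 \bmod p \,.
  \]
  Then $B_{\alpha,\beta}(\Q)$ is infinite.
\end{lemma}

\begin{proof}
  For $t = \tau$, the polynomial~$c$ has the distinct rational roots $z_1, z_2, z_3$.
  So the six points of~$B$ above~$\tau$ are rational. The functions $u = t$ and
  $v = (w_1 - w_2)(w_1 - w_3)(w_2 - w_3)$ define a morphism from~$B$ to the curve
  $v^2 = \Delta(u)$, and it sends these points to $(\tau, \pm\delta)$, with both signs
  occurring. By~\eqref{E:Delta}, the number~$\xi$ of Lemma~\ref{L:inf} is
  $2 (\alpha^3 - \beta \tau^4)/(\tau \delta)$, which is not $p$-integral.
\end{proof}


\section{Isogenies of degree 5 and 7} \label{S:isog}

We now give two families in which $E$ and~$E'$ are isogenous. Set
\begin{align*}
  G_5(x) &= x (x + 2h + 25)^2 - \bigl((h+10) x + h\bigr)^2 \,, & q_5 &= h^2 + 22 h + 125 \,, \\
  G_7(x) &= x (x - 8h - 49)^2 - h \bigl((h+8) x - h\bigr)^2 \,, & q_7 &= h^2 + 13 h + 49 \,.
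\end{align*}
For $N \in \{5, 7\}$, we write $E_{N,h} \colon y^2 = G_N(x)$ and
$E'_{N,h} \colon y^2 = x \, G_N(x)$. If
\[ G_N(x) = x^3 - s_1 x^2 + s_2 x - s_3 \,, \]
then $X = -s_3/x$ and $Y = s_3 y/x^2$ give the Weierstrass equation
\begin{equation} \label{E:Eprime}
  E'_{N,h} \colon Y^2 = X^3 + s_2 X^2 + s_1 s_3 X + s_3^2 \,.
\end{equation}
The cubic on the right has discriminant $s_3^2 \disc G_N$. The following table lists the
parameters in~\eqref{E:G} and the other quantities that we need.
\[ \renewcommand{\arraystretch}{1.25}
   \begin{array}{|c|c|c|} \hline
     & N = 5 & N = 7 \\ \hline\hline
     \alpha & 2h + 25 & -(8h + 49) \\
     \beta & h/(h+10) & -h/(h+8) \\
     \gamma & (h+10)^2 & h (h+8)^2 \\ \hline
     s_1 & h^2 + 16 h + 50 & h^3 + 16 h^2 + 80 h + 98 \\
     s_2 & 2 h^2 + 80 h + 625 & 2 h^3 + 80 h^2 + 784 h + 2401 \\
     s_3 & h^2 & h^3 \\ \hline
     \disc G_N & 256 \, h \, q_5^3 & 256 \, h \, (h+7)^6 q_7^2 \\
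     s_1^2 - 3 s_2 & q_5 \, (h^2 + 10 h + 5) & (h+7)^2 q_7 \, (h^2 + 5h + 1) \\
     s_2^2 - 3 s_1 s_3 & q_5 \, (h^2 + 250 h + 3125) & (h+7)^2 q_7 \, (h^2 + 245 h + 2401) \\
     \hline
   \end{array}
\]

It is important for us that the two curves are isogenous over~$\Q$ itself,
and not only after a quadratic twist.

\begin{proposition} \label{P:isog}
  Let $N \in \{5, 7\}$ and $h \in \Q^\times$, with $h \neq -7$ when $N = 7$.
  Then $E_{N,h}$ and~$E'_{N,h}$ are elliptic curves, and there is an isogeny of
  degree~$N$ between them that is defined over~$\Q$.
\end{proposition}

\begin{proof}
  The table shows that both curves are smooth. An isogeny over~$\Q(h)$ specializes
  to an isogeny of the same degree at every place of good reduction. So we can
  treat $h$ as a variable; we write $E$ and~$E'$ for the two curves over~$\Q(h)$.
  Their $j$-invariants are
  \[ j(E) = \frac{256 (s_1^2 - 3 s_2)^3}{\disc G_N} = j_N(h) \qquad\text{and}\qquad
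     j(E') = \frac{256 (s_2^2 - 3 s_1 s_3)^3}{s_3^2 \disc G_N} = j_N(\kappa_N/h) \,,
  \]
  where $\kappa_5 = 125$, $\kappa_7 = 49$,
  \[ j_5(h) = \frac{(h^2 + 10 h + 5)^3}{h} \qquad\text{and}\qquad
     j_7(h) = \frac{(h^2 + 13 h + 49)(h^2 + 5h + 1)^3}{h} \,.
  \]
  This is the classical parameterization of the pairs of $N$-isogenous $j$-invariants
  by a coordinate~$h$ on~$X_0(N)$; see~\cite{Mai09}. So there is an isogeny of degree~$N$
  between $E$ and~$E'$ over an algebraic closure of~$\Q(h)$. As $E$ has no complex
  multiplication, it is unique up to sign. Hence there is a squarefree $A \in \Q[h]$ such
  that $E^A$ and~$E'$ are $N$-isogenous over~$\Q(h)$. We have to show that $A$ is a square.

  Let $\nu$ be the normalized valuation at a place of~$\Q(h)$ other than $h = 0$ and
  $h = \infty$. The curves $E^A$ and~$E'$ have potentially good reduction at~$\nu$.
  Since the residue characteristic is zero, the isogeny extends to an \'etale morphism
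  between their smooth models over a finite extension. So if we choose Weierstrass equations
  over~$\Q(h)$ whose invariant differentials correspond under the isogeny, then their
  discriminants have the same valuation. For arbitrary equations over~$\Q(h)$, the
  valuations are therefore congruent modulo~$12$. This says that
  $6 \nu(A) \equiv \nu(s_3^2) = 0 \bmod 12$, and so $\nu(A) = 0$.

  At $h = 0$, the equations of $E$ and~$E'$ reduce to
  \[ y^2 = x (x - N^2)^2 \qquad\text{and}\qquad Y^2 = X^2 (X + N^4) \,, \]
  where we use~\eqref{E:Eprime}. So both curves have split multiplicative reduction there.
  The same is then true for~$E^A$, which forces $A$ to be a square in~$\Q(\!(h)\!)$.
  Together with the previous paragraph, this shows that $A$ is the square of a
  rational number.
\end{proof}


\section{Twists of rank at least 4} \label{S:rank4}

It remains to find values of~$h$ for which the equations~\eqref{E:triple} have a suitable
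solution. Write $e_1, e_2, e_3$ for the elementary symmetric functions of $z_1, z_2, z_3$.
Eliminating~$h$, we obtain the surfaces
\[ (e_2 - 5) \, e_3 = (e_2 - 25) \, e_1 \quad (N = 5) \qquad\text{and}\qquad
   (15 - e_2) \, e_3 = (e_2 + 49) \, e_1 \quad (N = 7) \,.
\]
These equations are quadratic in~$z_3$. The first becomes linear when $z_1 z_2 = 1$
and the second when $z_1 z_2 = -1$. This gives a rational curve on each surface and
leads to the following result.

\begin{theorem} \label{T:rank4}
  Let $b \ge 2$ be an integer, and let $E$ be one of the curves
  \[ E_{5,h} \quad\text{with}\quad h = \frac{240 b^2}{b^4 - 18 b^2 + 1} \qquad\text{or}\qquad
     E_{7,h} \quad\text{with}\quad h = \frac{-384 b^2}{b^4 + 62 b^2 + 1} \,.
  \]
  Then $\rank E^d(\Q) \ge 4$ for infinitely many squarefree integers~$d$.
\end{theorem}

\begin{proof}
  We define $S$ and $(z_1, z_2, z_3)$ by the first two rows of the table below.
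  The remaining rows follow by substitution, and they show that \eqref{E:triple} holds.
  \[ \renewcommand{\arraystretch}{2.1}
     \begin{array}{|c|c|c|} \hline
       & N = 5 & N = 7 \\ \hline\hline
       S & b + b^{-1} & b - b^{-1} \\
       (z_1, z_2, z_3) & \Bigl(b, \, b^{-1}, \, \dfrac{24 S}{S^2 - 20}\Bigr)
                       & \Bigl(b, \, -b^{-1}, \, \dfrac{-48 S}{S^2 + 64}\Bigr) \\
       h & \dfrac{240}{S^2 - 20} & \dfrac{-384}{S^2 + 64} \\
       \alpha & \dfrac{25 S^2 - 20}{S^2 - 20} & -\dfrac{49 S^2 + 64}{S^2 + 64} \\
       \beta & \dfrac{24}{S^2 + 4} & \dfrac{48}{S^2 + 16} \\
       \tau & \dfrac{S (S^2 + 4)}{S^2 - 20} & \dfrac{S (S^2 + 16)}{S^2 + 64} \\[1ex]
       \hline
     \end{array}
  \]

  We first check that nothing degenerates. In both cases $h$, $\alpha$, $\beta$, $\gamma$
  and~$\tau$ are nonzero. For $N = 5$, we have
  \[ \alpha - \beta = \frac{2 (h^2 + 22 h + 125)}{h + 10} \neq 0 \qquad\text{and}\qquad
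     \alpha - 9\beta = \frac{2 (h^2 + 18 h + 125)}{h + 10} \neq 0 \,.
  \]
  For $N = 7$, we have $-6 < h < 0$ and $\alpha < 0 < \beta$. So the standing assumptions
  of Section~\ref{S:genus2} are satisfied, and Proposition~\ref{P:isog} applies.
  Clearly $z_1 \neq z_2$, and $(z_3 - z_1)(z_3 - z_2)$ is equal to
  \[ \frac{-23 S^4 + 1016 S^2 + 400}{(S^2 - 20)^2} \quad (N = 5) \qquad\text{or}\qquad
     \frac{47 S^4 + 5248 S^2 - 4096}{(S^2 + 64)^2} \quad (N = 7) \,.
  \]
  As quadratic polynomials in~$S^2$, the numerators have discriminants $2^{12} \cdot 261$
  and $2^{20} \cdot 27$, which are not squares. So the~$z_i$ are distinct.
  By Proposition~\ref{P:rank4}, it is now enough to find a prime~$p$ as in
  Lemma~\ref{L:triple}.

  If $b \neq 3$, then $b^2 - 1$ has an odd prime divisor~$p$. For $N = 5$, we have
  $S^2 \equiv 4 \bmod p$, so all entries of the table are $p$-integral. Modulo~$p$, we find
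  \[ z_1 \equiv z_2\,, \quad \alpha \equiv -5\,, \quad \beta \equiv 3\,, \quad
     \tau^2 \equiv 1\,, \quad\text{hence}\quad
     \delta \equiv 0 \quad\text{and}\quad \alpha^3 - \beta \tau^4 \equiv -128 \,.
  \]
  For $N = 7$, we have $S \equiv 0 \bmod p$. Again all entries are $p$-integral, and now
  $\tau \equiv 0$ and $\alpha^3 - \beta \tau^4 \equiv -1 \bmod p$. So $p$ has the required
  properties in both cases.

  For $b = 3$, we use the following data.
  \[ \renewcommand{\arraystretch}{1.5}
     \begin{array}{|c|c|c|c|c|c|c|c|} \hline
       N & (z_1, z_2, z_3) & \alpha & \beta & \tau & \delta & \alpha^3 - \beta\tau^4 & p \\
       \hline\hline
       5 & (3, \tfrac{1}{3}, -9) & -29 & \tfrac{27}{17} & -\tfrac{17}{3}
         & \tfrac{896}{3} & -\tfrac{78080}{3} & 7 \\
       7 & (3, -\tfrac{1}{3}, -\tfrac{9}{5}) & -\tfrac{29}{5} & \tfrac{27}{13} & \tfrac{13}{15}
         & \tfrac{352}{15} & -\tfrac{368032}{1875} & 11 \\
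       \hline
     \end{array}
  \]
  In each row $p$ divides the numerator of~$\delta$, but not that of $\alpha^3 - \beta\tau^4$.
\end{proof}

We finally show that the curves of the second family have no further rational subgroups.
In particular, they and all curves isogenous to them have no rational point of order~$2$.

\begin{corollary}
  There are elliptic curves over~$\Q$ with infinitely many different $j$-invariants
  whose only rational isogeny of prime degree has degree~$7$ and that have infinitely many
  quadratic twists of rank at least~$4$.
\end{corollary}

\begin{proof}
  Let $E = E_{7,h}$ be as in Theorem~\ref{T:rank4}. Its $j$-invariant is a nonconstant
  rational function of~$b$, so it takes infinitely many values. By the classification of
  Mazur and Kenku~\cite{Maz78,Ken82}, the only multiples of~$7$ that are degrees of cyclic
  isogenies over~$\Q$ are $7$, $14$ and~$21$. Since $49$ is not among them, an elliptic curve
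  has at most one rational subgroup of order~$7$, and so $j_7$ is injective on~$\Q^\times$.
  (It does not take the values $0$ or~$1728$ there.)

  If $E$ had a rational isogeny of another prime degree, then it would have a cyclic one of
  degree $14$ or~$21$. There are exactly two $j$-invariants with the first property and
  four with the second; see the tables in~\cite{LR13}. They are the values of~$j_7$ at
  \[ h = -7, \; 7 \qquad\text{and}\qquad h = -2, \; -8, \; -\tfrac{49}{8}, \; -\tfrac{49}{2} \,. \]
  Only $h = -2$ lies between $-6$ and~$0$, and it would require $(b - b^{-1})^2 = 128$.
\end{proof}

For example, $b = 3$ gives $j = -79^3 \cdot 199/(3^3 \cdot 5^7)$ in the second family.
In the first family it gives $h = -27$ and the curve
\[ y^2 = x^3 - 347 x^2 - 77 x - 729 \,. \]
The only real root of the cubic lies strictly between $347$ and~$348$, so this curve has
no rational point of order~$2$ either.

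\begin{remark}
  Some restriction on~$h$ is needed for our construction. For $N = 5$ and $h = -11$, which
  belongs to an isogeny between curves of conductor~$11$, we have $\alpha = 3$, $\beta = 11$
  and $\Delta(t) = -44 t^4 - 2664 t^2 - 108$. So $B_{\alpha,\beta}$ has no real points.
  We do not know whether every elliptic curve over~$\Q$ with an isogeny of degree
  $5$ or~$7$ has infinitely many quadratic twists of rank at least~$4$.
\end{remark}


\end{document}
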